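\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cat}{Cat}

\title{Sharp entropy estimates for integer flows \\ and the Kostant partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The type $A_n$ Kostant partition function counts integer flows on the complete acyclic graph. Leake and Morales estimated it by a maximum entropy, up to a factor that grows with the netflow. We show that with a determinantal correction the estimate is accurate within $C^n$ for every netflow. The same holds for every totally unimodular polytope with $n$ equations. For dominant netflows we determine the exponential factor exactly. As applications, we find the logarithm of the number of Tesler matrices up to $o(n)$, give an asymptotic formula for the growth rate of lattice points in dilated Chan--Robbins--Yuen polytopes, and prove a conjecture of Yip for all $n$.
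\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kostant partition function} counts the ways of writing a vector as a sum of positive roots. It gives the weight multiplicities of Verma modules, and in type $A$ it counts the lattice points of flow polytopes. Leake and Morales \cite{LM} bounded it in terms of polynomial capacity, building on work of Br\"and\'en, Leake and Pak \cite{BLP}. For netflows of polynomial size their upper and lower bounds differ by a factor $\ee^{O(n\log n)}$. We reduce this factor to $\ee^{O(n)}$ for all netflows, and to $\ee^{o(n)}$ for dominant netflows of growing size.

Let $\bm N=(N_0,\ldots,N_n)\in\Z^{n+1}$ have sum zero, and let $s_k=N_0+\cdots+N_k$. The flow polytope $\mathcal F_n(\bm N)$ consists of the nonnegative vectors $(f_{ij})_{0\le i<j\le n}$ with $\sum_{j>v}f_{vj}-\sum_{i<v}f_{iv}=N_v$ for all $v$. Its number of lattice points is $K_n(\bm N)$. Two families have received particular attention.

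\begin{itemize}
\item[(i)] $a_n(t):=K_n(t,0,\ldots,0,-t)$ is the Ehrhart polynomial of the Chan--Robbins--Yuen (CRY) polytope \cite{CRY}. Leake and Morales proved a lower bound of order $n\log^2t$ for $\log a_n(t)$. Balashov, Bulavenko and Molybog \cite{BBM} then found the leading term of $\log a_n(t)$, which has order $n\sqrt t$ when $1\ll t\ll n^2$.
\item[(ii)] $c_n:=K_n(1,\ldots,1,-n)$ is the number of $n\times n$ Tesler matrices. Leake and Morales proved $\log c_n\ge\frac n4\log^2n-O(n\log n)$, and $c_n\ge(n+1)^{n-1}$ for $n\ge3000$. The latter inequality was expected by O'Neill \cite{ON}. For those $n$ it implies Yip's conjecture that $c_n$ is at least the number of forests on $n$ labelled vertices. The leading term of $\log c_n$, of order $n^{3/2}$, was found in \cite{BBM}.
\end{itemize}

In both cases we obtain all terms of the logarithm down to order $n$.

\begin{theorem}\label{thm:cry}
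If $t\to\infty$ and $t=o(n)$, then
\[
a_n(t)^{1/n}\sim\frac{\ee^{3/2}}{4\sqrt\pi\,(6t)^{3/4}}\;\ee^{\pi\sqrt{2t/3}}.
\]
In particular, the growth rate $\lim_{n\to\infty}a_n(t)^{1/n}$ has these asymptotics as $t\to\infty$.
\end{theorem}

For the Tesler case, let $y_r$ be the solution of $\tan\pi y=\pi y$ in $(r,r+1)$, and put
\[
\ell:=\sum_{r\ge1}\Big(\frac1r-\frac1{y_r}\Big)\approx0.5690,\qquad
\gamma:=\frac94-\log\big(4\sqrt\pi\cdot6^{3/4}\big)-\ell\approx-1.6215.
\]

\begin{theorem}\label{thm:tesler}
We have
\[
\log c_n=\frac{2\pi}3\sqrt{\frac23}\;n^{3/2}-\frac34\,n\log n+\gamma n+o(n).
\]
Moreover $c_n\ge(n+1)^{n-1}$ for all $n\ge9$, and Yip's conjecture holds for all $n$.
\end{theorem}

The threshold $9$ is best possible. The new content of the two asymptotic formulas is everything after the leading term of the logarithm.

\subsection*{Methodology}

Let $h(x)=(x+1)\log(x+1)-x\log x$. For a nonempty polytope $P=\{\bm x\ge0:A\bm x=\bm b\}$, let $\cH$ be the maximum of $\sum_eh(x_e)$ on $P$, and let $\bm f$ be the point where it is attained. The number $\ee^{\cH}$ is the capacity of the generating function that counts lattice points. The main theorem of Leake and Morales \cite[Thm.~1.5]{LM} determines $K_n(\bm N)$ from a variant of $\cH$ within a factor of about $\prod_k(\ee s_k)^2$. Leake and Mohammadi Yekta gave further bounds for flows \cite{LMYa}. They then showed \cite{LMYb} that $\ee^{\cH}$ is accurate within $\ee^n(1+\|\bm b\|_1)^n$ for every totally unimodular $A$ with $n$ rows, and raised the prospect of simply exponential bounds. Our first general result is such a bound, with no dependence on $\bm b$ or on the dimension.

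\begin{theorem}\label{thm:det}
Let $A$ be a totally unimodular matrix with $n$ rows, let $\bm b\in\Z^n$, and suppose that $P$ is nonempty and bounded. Put $\Sigma=A\operatorname{diag}\big(f_e(1+f_e)\big)A^{\mathsf T}$. Then the number $K$ of lattice points of $P$ satisfies
\[
8^n\,\frac{\ee^{\cH}}{\sqrt{\det(I+\Sigma)}}\;\ge\;K\;\ge\;137^{-n}\,\frac{\ee^{\cH}}{\sqrt{\det(I+\Sigma)}}.
\]
\end{theorem}

This covers $K_n(\bm N)$ for every feasible $\bm N$, flows on all acyclic graphs, and contingency tables with arbitrary margins. The expression is essentially the Gaussian approximation of Barvinok and Hartigan \cite{BH}, who proved it asymptotically exact under additional hypotheses. Some exponential gap is unavoidable: for $A=I$ the ratio of $K$ to this expression is $1$ at $\bm b=0$ and tends to $\ee^{-n}$ as all $b_i\to\infty$. (Flows can also be counted approximately by randomized algorithms \cite{CL}, but these do not give formulas.)

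Our second general result finds the exponential factor for the Kostant partition function. Call $\bm N$ \emph{dominant} if $N_0\ge N_1\ge\cdots\ge N_n$. The CRY and Tesler netflows are dominant, and so are the positive multiples of $2\rho=(n,n-2,\ldots,-n)$.

\begin{theorem}\label{thm:dom}
Let $n\to\infty$, and let $\bm N$ be dominant with $\|\bm N\|_1\to\infty$. With $\cH$ and $\bm f$ defined by $P=\mathcal F_n(\bm N)$,
\[
\log K_n(\bm N)=\cH-\sum_{k=0}^{n-1}\log(1+f_{k,k+1})+\frac{3n}2\log\frac{\ee}{2\pi}+o(n).
\]
\end{theorem}

Both results estimate the probability that a sum of independent geometric vectors equals its mean. For Theorem~\ref{thm:det} we repeatedly double the columns of $A$, using a lemma from \cite{LMYb}. For Theorem~\ref{thm:dom} we show that dominance forces $f_{ij}$ to be locally proportional to $1/(j-i)$. The remaining factor per vertex is then a universal constant, which we read off from Zeilberger's formula for the volume of the CRY polytope. The constant $\ell$ in Theorem~\ref{thm:tesler} comes from a boundary layer at the sink, which we treat by Wiener--Hopf factorization.

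\subsection*{Structure of the paper}

Section~\ref{sec:back} collects background, and Section~\ref{sec:det} proves Theorem~\ref{thm:det}. Sections~\ref{sec:round} and~\ref{sec:local} prepare the proof of Theorem~\ref{thm:dom}, which is in Section~\ref{sec:dom}. Section~\ref{sec:apps} proves Theorems~\ref{thm:cry} and~\ref{thm:tesler}, and Section~\ref{sec:final} discusses what remains open. Throughout, $C$ is an absolute constant that may change from line to line.

\section{Background}\label{sec:back}

\subsection{Flow polytopes}

We call $k\in\{0,\ldots,n-1\}$ a \emph{cut}, and identify an edge $e=(i,j)$ with the set $\{i,\ldots,j-1\}$ of cuts that it crosses. Thus $|e|=j-i$. Let $\bm1_e\in\R^n$ be the indicator vector of $e$, and let $S(\bm x)=\sum_ex_e\bm1_e$. Then $\mathcal F_n(\bm N)=\{\bm x\ge0:S(\bm x)=\bm s\}$, where $\bm s=(s_0,\ldots,s_{n-1})$, and the matrix of $S$ is totally unimodular. We write $K_n[\bm s]$ for $K_n(\bm N)$.

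The edges of length one are slack variables. So $K_n[\bm s]$ counts the lattice points of $\{(x_e)_{|e|\ge2}\ge0:S(\bm x)\le\bm s\}$. Let $V_n(\bm s)$ be the volume of this set. Both functions are nondecreasing in $\bm s$. The function $V_n$ is homogeneous of degree $\binom n2$, and it is log-concave by the Brunn--Minkowski inequality. Attaching a unit cube to each lattice point gives
\begin{equation}\label{eq:sandwich}
V_n(\bm s)\le K_n[\bm s]\le V_n(\bm s+n^2\bm1).
\end{equation}

\subsection{Capacity and entropy}\label{sec:cap}

For $u>0$ let
\[
W(u)=-\log(1-\ee^{-u}),\qquad m(u)=-W'(u)=\frac1{\ee^u-1},\qquad w(u)=W''(u)=m(u)(1+m(u)).
\]
These functions decrease, $m(u)\le1/u\le1+m(u)=\ee^{W(u)}$, and $w(u)\le u^{-2}$. The geometric distribution $\PP(X=x)=\ee^{-ux-W(u)}$ on $\Z_{\ge0}$ has mean $m(u)$, variance $w(u)$ and entropy $h(m(u))=um(u)+W(u)$. Also $h(x)\le ux+W(u)$ for all $x\ge0$.

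Suppose that all $s_k$ are positive. For $\bm\delta\in\R_{>0}^n$ put $u_j=\delta_0+\cdots+\delta_{j-1}$ and $u_e=u_{ij}=u_j-u_i$, and define
\[
F(\bm\delta)=\langle\bm s,\bm\delta\rangle+\sum_eW(u_e).
\]
This strictly convex function attains its minimum. From now on $\bm\delta$ denotes the minimizer. The vanishing of the gradient says that $(m(u_e))_e$ lies in $\mathcal F_n(\bm N)$. Hence $f_e=m(u_e)$ and $\cH=F(\bm\delta)$, and $\log(1+f_{k,k+1})=W(\delta_k)$. We write $w_e=f_e(1+f_e)$. If $\bm X$ has independent geometric coordinates with means $f_e$, then
\begin{equation}\label{eq:prob}
K_n[\bm s]=\ee^{\cH}\,\PP(S(\bm X)=\bm s).
\end{equation}

\begin{lemma}\label{lem:stable}
If $F(\bar{\bm\delta})\le\cH+\epsilon n$ with $\epsilon\le1$, then $\big|\sum_kW(\bar\delta_k)-\sum_kW(\delta_k)\big|\le C\sqrt\epsilon\,n$.
\end{lemma}

\begin{proof}
We have $F(\bar{\bm\delta})-\cH=\sum_e[\bar u_ef_e+W(\bar u_e)-h(f_e)]$, a sum of nonnegative terms. With $\theta_k=W(\bar\delta_k)-W(\delta_k)$, the term of $e=(k,k+1)$ is
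\[
\int_{f_e}^{m(\bar\delta_k)}\frac{x-f_e}{x(1+x)}\,dx\ge\int_{f_e}^{m(\bar\delta_k)}\frac{x-f_e}{(1+x)^2}\,dx=\ee^{-\theta_k}-1+\theta_k.
\]
By convexity, the average $\theta$ of the $\theta_k$ satisfies $\ee^{-\theta}-1+\theta\le\epsilon$.
\end{proof}

We write $H$ for Shannon entropy and $H_c$ for differential entropy. Gaussians maximize $H_c$ for a given covariance. Adding an independent uniform point of the unit cube to a random $\bm Y\in\Z^n$ therefore gives the standard bound
\begin{equation}\label{eq:gauss}
H(\bm Y)\le\tfrac12\log\det\big(2\pi\ee\,(\Cov\bm Y+I/12)\big).
\end{equation}

\subsection{Log-concavity}

The next lemma and its proof are from Leake and Mohammadi Yekta \cite[\S3]{LMYb}, who trace the argument to Csikv\'ari and Imolay \cite{CI}. We include the proof because it is short.

\begin{lemma}[\cite{LMYb}]\label{lem:central}
Let $A$ be totally unimodular and let $\bm z\ge0$ be an integer vector such that $\bm c=A\bm z/2$ is integral. Let $B_{\bm z}(\bm y)$ be the number of integer vectors $0\le\bm x\le\bm z$ with $A\bm x=\bm y$. Then $B_{\bm z}(\bm y)\le B_{\bm z}(\bm c)$ for all $\bm y$.
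\end{lemma}

\begin{proof}
Encode a pair $\bm x,\bm x'$ by $\bm d=\bm x-\bm x'$ and $\min(\bm x,\bm x')$. This gives
\[
B_{\bm z}(\bm y)^2-B_{\bm z}(\bm y)=\sum_{\bm d}B_{\bm z-|\bm d|}\big(\bm y-A|\bm d|/2\big),
\]
where the sum is over nonzero integer $\bm d\in\ker A$ with $|\bm d|\le\bm z$ coordinatewise. By induction on $\bm z$, every summand is largest at $\bm y=\bm c$. Total unimodularity gives $B_{\bm z}(\bm c)\ge1$, and the claim follows.
\end{proof}

Grouping pairs of flows by their sum now gives $K_n[\bm s+\bm d]\,K_n[\bm s-\bm d]\le K_n[\bm s]^2$. We only need the case $\bm d=\bm1_e$, due to Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS}.

\subsection{Classical formulas}

Let $\Cat_i=\frac1{i+1}\binom{2i}i$. Zeilberger \cite{Z} proved that
\begin{equation}\label{eq:zeil}
V_n(\bm1)=\frac{\Cat_1\Cat_2\cdots\Cat_{n-2}}{\binom n2!}.
\end{equation}
Let $\Delta_n$ be the maximum of $\prod_{i<j}|x_i-x_j|$ over $x_0,\ldots,x_n\in[0,1]$. Its value was found by Stieltjes and Schur, and (see \cite{Bra})
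\begin{equation}\label{eq:fekete}
\log\Delta_n=-\big(n^2+\tfrac n2\big)\log2+\tfrac n2\log n+O(\log n).
\end{equation}
Finally, the transformation law of the Dedekind eta function gives, for all $\beta>0$,
\begin{equation}\label{eq:eta}
\sum_{d\ge1}W(d\beta)=\frac{\pi^2}{6\beta}+\frac12\log\frac\beta{2\pi}+O(\beta).
\end{equation}

\section{A determinantal correction to capacity}\label{sec:det}

In this section $A$ is totally unimodular with $n$ rows and columns $\bm a_e$, and $\bm f$ is any positive vector such that $\bm b=A\bm f$ is integral. Let $\bm X$ have independent geometric coordinates with means $f_e$ and variances $w_e$, so that $\Sigma=\Cov(A\bm X)$. We write $\bm X'$ for an independent copy of $\bm X$. Give the columns of $I$ weight $w_e=1$. The matrix $[A\,|\,I]$ is totally unimodular, so the Cauchy--Binet formula reads
\begin{equation}\label{eq:CB}
\det(I+\Sigma)=\sum_T\prod_{e\in T}w_e,
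\end{equation}
where $T$ runs over its column bases.

The upper bound uses a H\"older argument of the kind found in \cite{Ball,Fin}.

\begin{proposition}\label{prop:upper}
For every $\bm y$ we have $\PP(A\bm X=\bm y)\le8^n\det(I+\Sigma)^{-1/2}$.
\end{proposition}

\begin{proof}
Choose a random basis $T$ with probability proportional to its term in \eqref{eq:CB}, and let $\tau_e=\PP(e\in T)$. Then $\sum\tau_e=n$, and subadditivity gives $H(T)\le\sum(\tau_e\log\frac1{\tau_e}+\tau_e)$. Hence
\begin{equation}\label{eq:tau}
\log\det(I+\Sigma)=H(T)+\sum\tau_e\log w_e\le n+\frac n\ee+{\sum}'\tau_e\log\frac{w_e}{\tau_e},
\end{equation}
where the prime restricts to columns of $A$ with $\tau_e>0$.

The characteristic function of $X_e$ has modulus $\phi_e(x)=(1+4w_e\sin^2\frac x2)^{-1/2}$. Also $\PP(X_e=x)\le2\PP(X_e-X'_e=x)$ for all $x$. Replace $X_e$ by $X_e-X_e'$ for the at most $2n$ columns with $\tau_e>1/2$. Put $g_e=\phi_e^{2/\tau_e}$ for these columns and $g_e=\phi_e^{1/\tau_e}$ for the others. With normalized measure on the torus, Fourier inversion gives
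\[
\PP(A\bm X=\bm y)\le4^n\int{\prod}'g_e(\langle\bm a_e,\bm\theta\rangle)^{\tau_e}\,d\bm\theta\le4^n{\prod}'\Big(\int g_e\Big)^{\tau_e}.
\]
For the second inequality, write the integrand as $\prod_T({\prod}'_{e\in T}g_e)^{\PP(T)}$ and apply H\"older's inequality. For each $T$ the angles $\langle\bm a_e,\bm\theta\rangle$, $e\in T$, are independent and uniform, by unimodularity.

We have $g_e=(1+4w_e\sin^2\frac x2)^{-r}$ with $r\ge\max(1,1/(2\tau_e))$. So Bernoulli's inequality gives
\[
\int g_e\le\int\frac{dx}{1+4rw_e\sin^2\frac x2}=\frac1{\sqrt{1+4rw_e}}\le\sqrt{\frac{\tau_e}{w_e}}.
\]
The result follows from \eqref{eq:tau}, since $4\ee^{(1+1/\ee)/2}<8$.
\end{proof}

The iteration in the next proof is in the spirit of the arguments by graph covers in \cite{CI}.

\begin{proposition}\label{prop:lower}
We have $\PP(A\bm X=\bm b)\ge(16\pi\ee)^{-n}\det(I+\Sigma)^{-1/2}$.
\end{proposition}

\begin{proof}
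Let $P_r$ be the probability that $r$ independent copies of $A\bm X$ sum to $r\bm b$. Put $d_r=\det(I+r\Sigma)$ and $q_r=P_r\sqrt{d_r}$. Let $\bm Z=\bm X+\bm X'$, and let $\mathcal A$ be the event $A\bm Z=2\bm b$.

Given $\bm Z$, the vector $\bm X$ is uniform on the integer box $[0,\bm Z]$, with coordinate variances $Z_e(Z_e+2)/12$. On $\mathcal A$, Lemma~\ref{lem:central} says that $\bm b$ is a most likely value of $A\bm X$. A distribution with entropy $H$ has an atom of mass at least $\ee^{-H}$. So on $\mathcal A$, by \eqref{eq:gauss},
\[
\PP(A\bm X=\bm b\mid\bm Z)\ge(\pi\ee/6)^{-n/2}\,\Delta^{-1/2},\qquad\Delta:=\det\big(I+A\operatorname{diag}(Z_e(Z_e+2))A^{\mathsf T}\big).
\]
Jensen's inequality then gives
\begin{equation}\label{eq:double}
P_1^2\ge(\pi\ee/6)^{-n/2}\,P_2\;\E[\Delta\mid\mathcal A]^{-1/2}.
\end{equation}

Expand $\Delta$ as in \eqref{eq:CB}. We have $\E Z_e(Z_e+2)=6w_e$. Reweighting the law of $Z_e$ by $Z_e(Z_e+2)$ produces the law of $1$ plus the sum of four independent copies of $X_e$. This is the law of $Z_e$ plus an independent variable. Hence no such reweighting can increase the largest atom of $A\bm Z$. Proposition~\ref{prop:upper}, applied to $[A\,|\,A]$, now gives
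\[
\E[\Delta\,\bm1_{\mathcal A}]\le d_6\cdot\max_{\bm y}\PP(A\bm Z=\bm y)\le3^nd_2\cdot8^nd_2^{-1/2}.
\]
Thus $\E[\Delta\mid\mathcal A]\le24^nd_2/q_2$. Since $d_2\le2^nd_1$, we obtain $q_1^2\ge(16\pi\ee)^{-n/2}q_2^{3/2}$ from \eqref{eq:double}.

The same argument applies to the matrix formed by $r$ copies of $A$. So the numbers $\tilde q_r=(16\pi\ee)^nq_r$ satisfy $\tilde q_r\ge\tilde q_{2r}^{\,3/4}$, and therefore
\[
\log\tilde q_1\ge(3/4)^j\log\tilde q_{2^j}\qquad\text{for all }j.
\]
By total unimodularity there is an integer vector $\bm z$ with $A\bm z=r\bm b$ and $\|\bm z-r\bm f\|_\infty<1$. By Stirling's formula, $r$ copies of $\bm X$ sum to $\bm z$ with probability at least $r^{-O(1)}$, where $A$ and $\bm f$ are fixed. Hence $\log\tilde q_{2^j}\ge-O(j)$, and letting $j\to\infty$ gives $\tilde q_1\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Delete the coordinates that vanish on $P$. Then $\bm f>0$, since $h'(0)=\infty$, and $(h'(f_e))_e$ lies in the row space of $A$. It follows, as in \cite{BH}, that every lattice point of $P$ has probability $\ee^{-\cH}$ under the law of $\bm X$. So $K=\ee^{\cH}\PP(A\bm X=\bm b)$. Now apply the two propositions and $16\pi\ee<137$.
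\end{proof}

\section{Rounding the maximum entropy flow}\label{sec:round}

We return to the setting of Section~\ref{sec:cap}. The following lemma turns a random flow with fluctuating netflow into a lower bound for $K_n[\bm s]$.

\begin{lemma}\label{lem:jensen}
Let $\bm X$ be a random nonnegative integer vector on the edges, with finite mean. Suppose that $S(\bm X)=\bm Y_0+\sum_e\xi_e\bm1_e$, where $\bm Y_0\le\bm s$ is a random integer vector. Suppose also that, given a $\sigma$-field which determines $\bm Y_0$, the $\xi_e$ are independent integer variables of mean zero. Then
\[
\log K_n[\bm s]\ge H(\bm X)-H(S(\bm X)).
\]
\end{lemma}

\begin{proof}
We have $H(\bm X)-H(S(\bm X))\le\E\log K_n[S(\bm X)]$. Remove the summands $\xi_e\bm1_e$ one at a time. The partial sums are conditional expectations of $S(\bm X)$, so they are nonnegative. Since $\log K_n$ is concave in direction $\bm1_e$, no removal decreases the expectation. Finally $K_n[\bm Y_0]\le K_n[\bm s]$.
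\end{proof}

We would like to take $\bm X$ geometric, but the means $f_e$ are not integers. We therefore round them at random, staying below $\bm s$ and losing little entropy. For a dyadic interval $J=[i2^j,(i+1)2^j)\cap\Z$, let $R_J$ be the set of edges $e$ for which $J$ is the smallest dyadic interval containing $e$. These sets partition the edges.

\begin{lemma}\label{lem:round}
For each $J$ there are random nonnegative integer vectors $\tilde{\bm f}$ and $\bm X$ on $R_J$ such that:
\begin{enumerate}
\item $S(\tilde{\bm f})\le S(\bm f|_{R_J})$, and given $\tilde{\bm f}$ the $X_e$ are independent with means $\tilde f_e$;
\item $H(\bm X)\ge\sum_{e\in R_J}h(f_e)-C|J|^{9/10}$;
\item $\Var\sum_e\theta_eX_e\le2\sum_e\theta_e^2w_e$ for all real $\theta_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|J|=1$, let $X_e$ be geometric with mean $\tilde f_e=\lfloor f_e\rfloor$. Now let $|J|=2a$ and $p_e=f_e-\lfloor f_e\rfloor$.

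Define $\chi_e$ by $\PP(\chi_e=r)=\ee^{-ru_e}/(rf_e)$ for $r\ge1$. These probabilities sum to $\log(1+f_e)/f_e\le1$, and we put the remaining mass at $0$. Then $\chi_e$ has mean $1$ and variance $f_e$. Given a random integer vector $\bm Q\ge0$, put $\tilde f_e=\lfloor f_e\rfloor+Q_e$. Let $X_e$ be the sum of $Q_e+Q'_e$ independent copies of $\chi_e$, where the $Q_e'$ are independent Poisson variables with means $\lfloor f_e\rfloor$. If the $Q_e$ were independent Poisson variables with means $p_e$, then the $X_e$ would be independent geometric variables with means $f_e$, as generating functions show. We obtain $\bm Q$ by conditioning this Poisson vector.

\emph{Construction of $\bm Q$.} Place $R_J$ in an $a\times a$ array. Rows are indexed by the first cut of the edge, in increasing order, and columns by the last cut, in decreasing order. The edges crossing a given cut then form a \emph{prefix}, that is, a union of initial rows or of initial columns. Let $\sigma=C_0a^{17/20}$ with $C_0$ a large constant. Remove from $\bm p$ its first $\sigma$ units of mass in row order and its first $\sigma$ units in column order, or all of it if there is less. Call the remainder $\bm p'$. Every prefix $T$ satisfies $p'(T)=0$ or $p'(T)\le p(T)-\sigma$.

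Split the rows into bands of $\lceil a^{3/5}\rceil$ consecutive rows, and likewise the columns. This gives at most $4a^{4/5}$ cells. In each cell $\Gamma$, draw $\lfloor p'(\Gamma)\rfloor$ independent edges with probabilities proportional to $\bm p'$. Let $Q_e$ be the number of times $e$ is drawn, so that $\E Q_e\le p'_e$.

For a prefix $T$, only the at most $2a^{8/5}$ draws in one band make $Q(T)$ random. Hoeffding's inequality gives $\PP(Q(T)>p(T))\le\exp(-C_0^2a^{1/10})$. For large $C_0$, the event $\mathcal A$ that $Q(T)\le p(T)$ for all $2a$ prefixes thus has probability at least $1-1/(2a^2)$. We condition on $\mathcal A$, which gives (1).

\emph{Variance.} Before conditioning on $\mathcal A$ we have $\Var\sum\theta_eQ_e\le\sum\theta_e^2p_e$ and $\E\Var(X_e\mid\bm Q)\le p_ef_e+\lfloor f_e\rfloor(1+f_e)$. Hence $\Var\sum\theta_eX_e\le\sum\theta_e^2w_e$. Conditioning at most doubles a variance, which gives (3).

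\emph{Entropy.} The law of $\bm Q$ arises from the Poisson vector by three conditionings: the removed mass contributes nothing, the cell totals are $\lfloor p'(\Gamma)\rfloor$, and $\mathcal A$ holds. Together they have probability at least $\frac12\ee^{-2\sigma}(Ca)^{-4a^{4/5}}\ge\exp(-Ca^{9/10})$. So the law of $\bm X$ is pointwise at most $\exp(Ca^{9/10})$ times the geometric law, and
\[
H(\bm X)\ge\sum_e\big(u_e\E X_e+W(u_e)\big)-Ca^{9/10}=\sum_eh(f_e)-\sum_eu_e(p_e-\E Q_e)-Ca^{9/10}.
\]
Before conditioning on $\mathcal A$, the numbers $p_e-\E Q_e$ lie in $[0,f_e]$ and have sum at most $2\sigma+4a^{4/5}$. Let $U=1+2\log a$. The edges with $u_e\le U$ contribute $O(Ua^{17/20})$ to the last sum. The others contribute at most $a^2Um(U)\le U$, since $um(u)$ decreases. Conditioning on $\mathcal A$ changes the sum by $O(1)$, by Cauchy--Schwarz, because $\Var\sum u_eQ_e\le\sum u_e^2f_e\le a^2$. This proves (2).
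\end{proof}

\section{The local constant}\label{sec:local}

Consider $L$ cuts, and independent exponential variables $X_e$ with means $1/|e|$. The vector $S(\bm X)$ has mean $\bar{\bm s}=\sum_e\bm1_e/|e|$ and the log-concave density
\[
p_L(\bm y)=V_L(\bm y)\,\ee^{-\sum_ky_k}\prod_e|e|.
\]
Let $p_L^*=\max p_L$. Conditioning on the edges that pass over vertex $L$ shows that $p^*_{L+L'}\le p_L^*p_{L'}^*$, and $p_1^*=1$. So the limit
\[
\kappa:=\lim_{L\to\infty}(p_L^*)^{1/L}\le1
\]
exists. Fradelizi's inequality \cite{Fra} for log-concave densities gives $p_L(\bar{\bm s})\ge\ee^{-L}p_L^*$. We need to know that here the loss is subexponential.

\begin{proposition}\label{prop:local}
We have $\kappa>0$, and for $\|\bm z\|_\infty\le1/2$,
\[
\log p_L(\bar{\bm s}+\bm z)\ge L\log\kappa-CL^{3/4}-CL\|\bm z\|_\infty.
\]
\end{proposition}

\begin{proof}
Write $g(\bm z)=\log p_L(\bar{\bm s}+\bm z)$. This function is concave and nonpositive.

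\emph{A crude bound.} Let $-\frac12\le\theta_e\le1$, and let the $X_e$ be independent exponentials with means $(1+\theta_e)/|e|$. The successive differences of $S(\bm X)$ have bounded variance, so $H_c(S(\bm X))\le CL$. By log-concavity, $H_c(\bm X)\le H_c(S(\bm X))+\log V_L(\E S(\bm X))$. Since $\theta_e-\log(1+\theta_e)\le\theta_e^2$, this gives
\begin{equation}\label{eq:crude}
g\Big(\sum_e\frac{\theta_e}{|e|}\bm1_e\Big)\ge-CL-\sum_e\theta_e^2.
\end{equation}
In particular $g\ge-CL$ on the cube $\|\bm z\|_\infty\le1/2$, and $\kappa>0$. By concavity it remains to treat $\bm z=0$.

\emph{Averaging the mode.} Take $n$ much larger than $L$. Let $\bm y$ maximize $p_n$, and let $\bm X$ be uniform on the polytope $\{\bm x\ge0:S(\bm x)=\bm y\}$. Maximality gives
\[
\PP(X_e\ge x)=V_n(\bm y-x\bm1_e)/V_n(\bm y)\le\ee^{-|e|x}.
\]
So $\E X_e=(1-\epsilon_e)/|e|$ with $0\le\epsilon_e\le1$. Homogeneity of $V_n$ gives $\sum y_k=\binom n2$, and hence $\sum_e\epsilon_e=n$.

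For $0\le r\le n-L$, let $\bm Y^r\in\R^L$ be the image under $S$ of the restriction of $\bm X$ to the edges inside the window $[r,r+L)$. Fix a residue class of $r$ modulo $L$, so that the windows are disjoint. Consider the edges of length at least two that lie in none of these windows. Let $\nu$ be the law of $\bm X$ on them, and let $\mu$ be their law in the exponential model. Then
\[
p_n^*\,\frac{d\nu}{d\mu}=\prod_rp_L(\bm Y^r)\prod_k\ee^{-X_{k,k+1}},
\]
where $k$ runs over the cuts outside the windows. Take logarithms and expectations. Relative entropy is nonnegative and $p_L$ is log-concave, so $\log p_n^*\le\sum_r\log p_L(\E\bm Y^r)$. Summing over the residue classes gives
\[
L\log p_n^*\le(n-L+1)\log p_L\Big(\frac1{n-L+1}\sum_{r=0}^{n-L}\E\bm Y^r\Big).
\]
Let $n\to\infty$ along a subsequence on which the averages over $r$ of $\epsilon_{(i+r,j+r)}$ converge. The limits $\bar\epsilon_d$ depend only on $d=j-i$, and $\sum_d\bar\epsilon_d\le1$. We obtain
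\[
g(-\bm v)\ge L\log\kappa,\qquad\text{where }\bm v=\sum_{d\le L}\bar\epsilon_d\cdot\frac1d\sum_{|e|=d}\bm1_e.
\]
Each vector $\frac1d\sum_{|e|=d}\bm1_e$ is unimodal with entries in $[0,1]$. So $0\le v_k\le1$, and $\bm v$, extended by zero, has total variation at most $2$.

\emph{Returning to the mean.} Let $\bm v'=L^{1/4}\bm v$ and $R=\lceil\sqrt L\rceil$. Put $\theta_e=R^{-1}\min_{k\in e}v'_k$ if $|e|\le R$, and $\theta_e=0$ otherwise. Then $\sum\theta_e^2\le L$. The vector $\bm v''=\sum_e\theta_e\bm1_e/|e|$ satisfies $\bm v''\le\bm v'$, and the bound on the variation gives $\sum_k(v'_k-v_k'')\le2RL^{1/4}$. By \eqref{eq:crude} and the monotonicity of $V_L$, we get $g(\bm v')\ge-CL$. Concavity on the segment from $-\bm v$ to $\bm v'$ now gives $g(0)\ge L\log\kappa-CL^{3/4}$.
\end{proof}

\section{Flow counting for dominant netflows}\label{sec:dom}

In this section $\bm N$ is as in Theorem~\ref{thm:dom}. The sequence $s_k$ is concave with $s_{-1}=s_n=0$, so
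\begin{equation}\label{eq:concave}
\tfrac12\|\bm N\|_1\ge s_k\ge\tfrac12\|\bm N\|_1\cdot\min(k+1,n-k)/n.
\end{equation}
We first prove
\begin{equation}\label{eq:universal}
\log K_n(\bm N)=\cH-\sum_kW(\delta_k)+n\log\kappa+o(n),
\end{equation}
and then compute $\kappa$.

\subsection{Regularity of the optimizer}

For cuts $i<j$ put $D_{ij}=D_{ji}=(f_{i+1,j+1}-f_{ij})(\delta_i-\delta_j)$. This is nonnegative, because $u_{i+1,j+1}=u_{ij}-(\delta_i-\delta_j)$. Let $D_k=\sum_{j\ne k}D_{kj}$.

\begin{lemma}\label{lem:reg}
The following hold.
\begin{enumerate}
\item $\sum_kD_k=O(\log n)$.
\item For each fixed $\epsilon>0$, only $o(n)$ cuts have $\delta_k>\epsilon$.
\item If $T\ge\delta_v$, then $\delta_v^2\sum_{j>v,\,u_{vj}\ge T}w_{vj}\le4D_v+3\delta_v/T$. The same holds for the edges $(i,v)$, with $\delta_{v-1},D_{v-1}$ in place of $\delta_v,D_v$.
\item $1/\delta_{k-1}\le2(1+D_k)\,\ee^{W(\delta_k)}$.
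\end{enumerate}
\end{lemma}

\begin{proof}
(1) For all $\bm\phi$ we have $\sum_vN_v\phi_v=\sum_{i<j}f_{ij}(\phi_i-\phi_j)$. Take $\phi_v=\delta_{v-1}-\delta_v$, with $\delta_{-1}=\delta_n=0$. This gives
\[
\sum_{i<j}D_{ij}=\sum_k(N_{k+1}-N_k)\delta_k+\sum_jf_{0j}\delta_{j-1}+\sum_if_{in}\delta_i.
\]
The first sum on the right is nonpositive by dominance. The second is at most $\sum_j\delta_{j-1}/u_j\le1+\log(u_n/\delta_0)$, and the third is symmetric to it. Now $\delta_ks_k\le\sum_eu_ef_e\le n^2$ and $1/\delta_k\le1+f_{k,k+1}\le2s_k$. By \eqref{eq:concave}, all ratios $\delta_j/\delta_k$ are therefore at most $2n^3$.

(2) For $u_k<x<u_{k+1}$ let $a(x)=\sum_{i\le k}\ee^{u_i-x}$ and $b(x)=\sum_{j>k}\ee^{x-u_j}$. Then $s_k(1-\ee^{-\delta_k})\le a(x)b(x)$, and $\int(a+b)\,dx\le2(n+1)$. Hence $\sum_k\delta_k\sqrt{s_k(1-\ee^{-\delta_k})}\le n+1$. By \eqref{eq:concave}, all but $o(n)$ of the $s_k$ exceed any fixed bound.

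(3) If $j<n$ and $\delta_j\le\delta_v/2$, then $D_{vj}\ge w_{vj}\delta_v^2/4$, since $w=-m'$ decreases. The remaining $j$ have values $u_{vj}$ at least $\delta_v/2$ apart. They contribute at most $\delta_v^2\sum_{r\ge0}(T+r\delta_v/2)^{-2}\le3\delta_v/T$. The second statement is symmetric.

(4) This is clear if $\delta_{k-1}>\delta_k/2$. Otherwise $D_k\ge(m(\delta_{k-1})-m(\delta_k))\delta_k/2$, and so $1/\delta_{k-1}\le1+m(\delta_k)+2D_k/\delta_k$.
\end{proof}

By (1) and (2), there are $\epsilon_n\to0$ such that all but $o(n)$ cuts satisfy $\delta_k,D_k\le\epsilon_n$. Fix a large power of two $L$. A \emph{block} is a dyadic interval of length $L$. It is \emph{good} if it consists of $L$ cuts with this property, so only $o(n)$ cuts lie outside good blocks. We have $D_{k,k+1}\ge w(\max(\delta_k,\delta_{k+1}))(\delta_k-\delta_{k+1})^2$. Hence on a good block $B$, with $\beta=\min_{k\in B}\delta_k$,
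\[
\beta=o(1),\qquad\delta_k=(1+o(1))\beta,\qquad W(\delta_k)=-\log\beta+o(1),
\]
uniformly in $B$.

\subsection{The upper bound}

In \eqref{eq:prob}, condition on all edges of length at least two that do not lie inside a good block. A cut $k$ outside the good blocks then contributes a factor of at most $\max_x\PP(X_{k,k+1}=x)=\ee^{-W(\delta_k)}$. By \eqref{eq:sandwich} and homogeneity, a good block $B$ contributes at most
\[
\max_{\bm y}\,V_L(\bm y+L^2\bm1)\,\ee^{-\beta\sum y_k}\prod_{e\subseteq B}u_e\le(1+o(1))\,\beta^Lp_L^*.
\]
So $\log K_n(\bm N)\le\cH-\sum_kW(\delta_k)+\frac nL\log p_L^*+o(n)$. Letting $L\to\infty$ gives the upper bound in \eqref{eq:universal}.

\subsection{The lower bound}

Fix a bounded symmetric random variable $\zeta$ with variance $1$ and $H_c(\zeta)>-\infty$. Fix $\eta>0$ with $\eta\|\zeta\|_\infty\le1/4$. We build a random flow $\bm X$ from the following independent pieces.
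\begin{itemize}
\item On $R_J$, for each dyadic $J$ not contained in a good block, use Lemma~\ref{lem:round}. We call these edges \emph{outer}.
\item On a good block $B$, let $\xi_k$ for $k\in B$ be independent copies of the integer nearest to $\eta\zeta/\beta$. Put $\bm y^B=S(\lfloor\bm f\rfloor|_B)+(\xi_k)_{k\in B}$. On the edges inside $B$, choose uniformly among the $K_L[\bm y^B]$ integer flows with cut values $\bm y^B$.
\end{itemize}
Put $\xi_k=0$ outside the good blocks, and let $\bm Y=S(\bm X)$. Lemma~\ref{lem:jensen} applies: given the $\tilde f_e$, the mean-zero variables are the $\xi_k$ and the $X_e-\tilde f_e$ for outer $e$. So $\log K_n(\bm N)\ge H(\bm X)-H(\bm Y)$. The purpose of the noise $\xi_k$ is to mask the fluctuations of the outer edges.

\emph{The entropy of $\bm X$.} On a good block, $\|\beta\bm y^B-\bar{\bm s}\|_\infty\le\eta\|\zeta\|_\infty+o(1)$ and $h(f_e)=1-\log(\beta|e|)+o(1)$. By \eqref{eq:sandwich} and homogeneity,
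\[
\E\log K_L[\bm y^B]\ge\sum_{e\subseteq B}h(f_e)+L\log\beta+\E\log p_L(\beta\bm y^B)-o(1).
\]
The entropy of the block is this expectation plus $\sum_{k\in B}H(\xi_k)$, and $H(\xi_k)\ge H_c(\zeta)+\log(\eta/\beta)$. There are at most $2n/2^j$ intervals $J$ of length $2^j$ with $R_J\ne\emptyset$. So the losses in Lemma~\ref{lem:round}(2) total $O(nL^{-1/10})+o(n)$. With Proposition~\ref{prop:local} we get
\begin{equation}\label{eq:HX}
H(\bm X)\ge\cH+n\big(\log\kappa+\log\eta+H_c(\zeta)-C\eta\|\zeta\|_\infty-CL^{-1/10}\big)-o(n).
\end{equation}

\emph{The entropy of $\bm Y$.} Up to a constant, $Y_k=\xi_k+Z_k$, where $\bm Z$ is the contribution of the outer edges. The difference $Z_v-Z_{v-1}$ is a signed sum over the outer edges at vertex $v$. Its variance is at most twice the sum of their $w_e$, by Lemma~\ref{lem:round}(3). Take $Y_{-1}=D_{-1}=0$. Lemma~\ref{lem:reg}(3) and (4) give, for every $k$,
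\[
\Var(Y_k-Y_{k-1})\le C(1+D_k+D_{k-1})^3\,\ee^{2W(\delta_k)}.
\]
By \eqref{eq:gauss}, it follows that
\begin{equation}\label{eq:anycut}
H(Y_k\mid Y_0,\ldots,Y_{k-1})\le W(\delta_k)+C(1+D_k+D_{k-1}).
\end{equation}

Now let $k$ lie in a good block, at distance at least $2\sqrt L$ from its ends, and put $q=\lceil L^{1/8}\rceil$. For $k-q<v\le k$, the outer edges at $v$ have $u_e\ge\sqrt L\beta$. By Lemma~\ref{lem:reg}(3), $Z_v-Z_{v-1}$ has standard deviation at most $CL^{-1/4}/\beta$ for large $n$. Hence the integer $Y_k-\lfloor(Y_{k-1}+\cdots+Y_{k-q})/q\rfloor$ has standard deviation at most
\[
\beta^{-1}\big(\eta\sqrt{1+1/q}+CqL^{-1/4}+o(1)\big).
\]
For these $k$, \eqref{eq:gauss} therefore gives
\[
H(Y_k\mid Y_0,\ldots,Y_{k-1})\le W(\delta_k)+\log\eta+\tfrac12\log(2\pi\ee)+O_\eta(L^{-1/8})+o(1).
\]
We use \eqref{eq:anycut} for the other $O(nL^{-1/2})+o(n)$ cuts. With Lemma~\ref{lem:reg}(1), the chain rule gives
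\begin{equation}\label{eq:HY}
H(\bm Y)\le\sum_kW(\delta_k)+n\big(\log\eta+\tfrac12\log(2\pi\ee)+O_\eta(L^{-1/8})\big)+o(n).
\end{equation}

Subtract \eqref{eq:HY} from \eqref{eq:HX}. Let $n\to\infty$, then $L\to\infty$, then $\eta\to0$. Finally let $\zeta$ run through truncated Gaussians of variance $1$, so that $H_c(\zeta)\to\frac12\log(2\pi\ee)$. This proves \eqref{eq:universal}.

\subsection{The value of $\kappa$}

We apply \eqref{eq:universal} to $\bm N=(t,0,\ldots,0,-t)$ with $t=n^5$. Let $E=\binom{n+1}2$. Since $W(u)\ge-\log u$,
\[
\cH\ge tu_n-E\log u_n-\log\Delta_n\ge E+E\log(t/E)-\log\Delta_n.
\]
Consider the Chebyshev points $x_i=\frac12-\frac12\cos\frac{(2i+1)\pi}{2n+2}$, $0\le i\le n$. They satisfy $\prod_{i<j}(x_j-x_i)^2=2^{-2n^2-n}(n+1)^{n+1}$, which matches \eqref{eq:fekete}. Put
\[
\bar\delta_k=\frac Et(x_{k+1}-x_k)=\frac Et\,\sin\frac{(k+1)\pi}{n+1}\,\sin\frac\pi{2n+2}.
\]
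Since $W(u)\le-\log u+u/2$, the value $F(\bar{\bm\delta})$ exceeds the lower bound for $\cH$ by only $O(\log n)$. By Lemma~\ref{lem:stable} and $\prod_{k=1}^n\sin\frac{k\pi}{n+1}=(n+1)2^{-n}$, we get $\sum W(\delta_k)=n\log(t/E)-n\log\frac\pi{4n}+o(n)$. Thus \eqref{eq:universal} becomes
\[
\log a_n(t)=E+\tbinom n2\log\frac tE-\log\Delta_n+n\log\frac\pi{4n}+n\log\kappa+o(n).
\]
On the other hand, \eqref{eq:sandwich}, \eqref{eq:zeil} and Stirling's formula give
\[
\log a_n(t)=E+\tbinom n2\log\frac tE+(n^2-3n)\log2-\frac32(n\log n-n)-\frac n2\log\pi+o(n).
\]
Comparing the two and using \eqref{eq:fekete} gives $\log\kappa=\frac32\log\frac\ee{2\pi}$. This proves Theorem~\ref{thm:dom}. \qed

\section{Asymptotics in the CRY and Tesler cases}\label{sec:apps}

\subsection{The $(t,0,\ldots,0,-t)$ case}

Let $\beta$ minimize $\psi(\beta)=t\beta+\sum_{d\ge1}W(d\beta)$. Then $\sum_dd\,m(d\beta)=t$, so $\beta\sim\beta_0:=\pi/\sqrt{6t}$. Applying \eqref{eq:eta} at $\beta$ and at $\beta_0$ gives
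\[
\psi(\beta)=\pi\sqrt{2t/3}+\tfrac12\log\tfrac{\beta_0}{2\pi}+o(1).
\]
Clearly $F(\beta\bm1)\le n\psi(\beta)$. The vector $x_e=m(|e|\beta)$ satisfies $S(\bm x)\le t\bm1$, and hence
\[
\cH\ge\sum_{d\ge1}(n-d)\,h(m(d\beta))=n\psi(\beta)-O(t).
\]
As $t=o(n)$, Lemma~\ref{lem:stable} gives $\sum W(\delta_k)=-n\log\beta_0+o(n)$. Theorem~\ref{thm:dom} now yields
\[
\tfrac1n\log a_n(t)=\pi\sqrt{2t/3}+\tfrac32\log\beta_0+\tfrac32-2\log2\pi+o(1).
\]
The limit of $a_n(t)^{1/n}$ for fixed $t$ exists because $a_{n+n'}(t)\ge a_n(t)a_{n'}(t)$. This proves Theorem~\ref{thm:cry}. \qed

\subsection{The Tesler $(1,\ldots,1,-n)$ case}

Here $s_k=k+1$. In the variables $x_i=u_n-u_{n-i}$, which satisfy $0=x_0<\cdots<x_n$, the function $F$ becomes
\[
\Phi(\bm x)=\sum_ix_i+\sum_{i<j}W(x_j-x_i).
\]
Put $\beta_\tau=\pi/\sqrt{6n\tau}$ and $\Lambda=\int_0^1\log\beta_\tau\,d\tau=\frac12\log\frac{\pi^2}{6n}+\frac12$. The expansion in Theorem~\ref{thm:tesler} follows by substituting the next result into Theorem~\ref{thm:dom}.

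\begin{proposition}
For $\bm N=(1,\ldots,1,-n)$ we have $\sum_kW(\delta_k)=-n\Lambda+o(n)$ and
\[
\cH=\frac{2\pi}3\sqrt{\frac23}\,n^{3/2}-\ell n+\frac n2(\Lambda-\log2\pi)+o(n).
\]
\end{proposition}

\begin{proof}
Fix a large integer $R$ and let $M=\lfloor\sqrt n/R\rfloor$. The $o(\cdot)$ terms below may depend on $R$. Split $W=W_0+W_1$, where
\[
W_1(x)=\sum_{r\le M}\frac{\ee^{-r|x|}}r,\qquad\alpha:=\int_\R W_1=\sum_{r\le M}\frac2{r^2},\qquad\alpha':=\frac{\pi^2}3-\alpha=O(1/M).
\]

\emph{Step 1: factoring $W_1$.} The two-sided Laplace transform of $W_1$ is
\[
\sum_{r\le M}\frac2{r^2-z^2}=\alpha\prod_{r\le M}\frac{1-z^2/z_r^2}{1-z^2/r^2},
\]
where $z_r\in(r,r+1)$ for $r<M$, and $z_M=\infty$. Let $\xi_1,\ldots,\xi_M$ be independent, with $\xi_r$ equal to $0$ with probability $r/z_r$ and exponential of rate $r$ otherwise. Then $\E\ee^{-z\xi_r}=(1+z/z_r)/(1+z/r)$. So $W_1/\alpha$ is the density of the difference of two independent copies of $\xi=\sum_r\xi_r$.

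We have $\E\xi=\sum_r(1/r-1/z_r)\le1$ and $\E\xi^2\le5$. Since $\sum_{r\ge1}2/(r^2-y^2)=(1-\pi y\cot\pi y)/y^2$, each $z_r$ tends to $y_r$ as $n\to\infty$. Dominated convergence gives $\E\xi\to\ell$.

Let $g_{\bm x}$ be the sum of the densities of the variables $x_i+\xi$. It is supported on $[0,\infty)$ and has mass $n+1$. Moreover
\[
\sum_{i,j}W_1(x_i-x_j)=\alpha\int g_{\bm x}^2,\qquad\sum_ix_i=\int xg_{\bm x}-(n+1)\E\xi.
\]
Put $b=\sqrt{2\alpha(n+1)}$ and $g_0(x)=(b-x)_+/\alpha$ for $x\ge0$. Completing the square gives
\begin{equation}\label{eq:square}
\Phi(\bm x)=\Phi_0+\frac\alpha2\|g_{\bm x}-g_0\|_2^2+\int(x-b)_+g_{\bm x}+\sum_{i<j}W_0(x_j-x_i),
\end{equation}
where $\Phi_0=(n+1)\big(\frac23b-\E\xi-\frac12W_1(0)\big)$. The last three terms of \eqref{eq:square} are nonnegative.

\emph{Step 2: the short-range part.} Let $G(\beta)=\sum_{d\ge1}W_0(d\beta)=\sum_dW(d\beta)-\sum_{r\le M}m(r\beta)/r$. By \eqref{eq:eta} and $m(u)=\frac1u-\frac12+O(u)$,
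\[
G(\beta)=\frac{\alpha'}{2\beta}+\frac12\log\frac\beta{2\pi}+\frac12W_1(0)+O(M\beta).
\]
Put $\Gamma=\int_0^1G(\beta_\tau)\,d\tau$. Expanding $b$ in $\alpha'$ gives
\[
\tfrac23b(n+1)=\frac{2\pi}3\sqrt{\frac23}\,n^{3/2}-n\int_0^1\frac{\alpha'}{2\beta_\tau}\,d\tau+o(n).
\]
The terms in $\alpha'$ and $W_1(0)$ thus cancel in $\Phi_0+n\Gamma$, leaving
\begin{equation}\label{eq:target}
\Phi_0+n\Gamma=\frac{2\pi}3\sqrt{\frac23}\,n^{3/2}-\ell n+\frac n2(\Lambda-\log2\pi)+O(n/R)+o(n).
\end{equation}
The function $W_0(u)$ lies between the integrals of $\ee^{-ru}/r$ over $r>M+1$ and over $r>M$. Hence $W_0(y/\sqrt n)$ and $G(y/\sqrt n)$ converge, uniformly for $y$ bounded away from $0$, to $\mathcal W(y)=\int_{1/R}^\infty\ee^{-vy}\,dv/v$ and to $\sum_d\mathcal W(dy)$. In particular $\Gamma=O_R(1)$.

\emph{Step 3: a test configuration.} Define $\omega(x)=\sum_{r\le R}\omega_r\ee^{-z_rx}$ on $[0,\infty)$ by
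\[
\frac1z\prod_{r\le R}\frac{1+z/r}{1+z/z_r}=\frac1z+\sum_{r\le R}\frac{\omega_r}{z+z_r}.
\]
The zeros and poles interlace, so $\omega_r>0$. Letting $z\to\infty$ and $z\to0$ shows that $\omega(x)\le R\ee^{-x}$ and $\int\omega\le1$. By construction, the convolution of $(1+\omega)\bm1_{x\ge0}$ with the law of $\xi$ is $\PP(\xi'\le x)$, where $\xi'=\sum_{r>R}\xi_r$. Note that $\E\xi'\le1/R$.

Let $\varrho(x)=(b'-x+b'\omega(x))/\alpha$ on $[0,b']$, where $b'\in[b-1,b]$ is chosen so that $\varrho$ has mass $n+1$. Let $g_\varrho$ be its convolution with the law of $\xi$. For $x\ge0$,
\[
\alpha g_\varrho(x)-(b'-x)_+=-b'\PP(\xi'>x)+\E\big[\min(x,b')-\min((x-\xi)_+,b')\big]-b'\E\big[\omega(x-\xi)\bm1_{x-\xi>b'}\big].
\]
The three terms have squared $L^2$ norms at most $b^2/R$, $b$ and $o(1)$. Hence $\|g_\varrho-g_0\|_2^2=O(n/R)+o(n)$.

Define $\bar{\bm x}$ by $\int_0^{\bar x_i}\varrho=i$. The distribution functions of $\varrho$ and of the counting measure of the $\bar x_i$ differ by at most $1$, and agree outside $[0,b]$. Also $|\E\ee^{\mathrm iv\xi}|^2=\alpha^{-1}\sum_{r\le M}2/(r^2+v^2)\le M/v^2$. So Plancherel's theorem gives $\|g_{\bar{\bm x}}-g_\varrho\|_2^2\le Mb=O(n/R)$.

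If $i/n\to1-\tau$ with $0<\tau<1$, then $b-\bar x_i\sim b\sqrt\tau$ and $\bar x_{i+1}-\bar x_i\sim\beta_\tau$. The first fact and $\E\xi^2\le5$ give $\int(x-b)_+g_{\bar{\bm x}}=o(n)$. Since $\varrho$ decreases and $b'-x\le\alpha\varrho(x)$, we also have
\[
\frac\alpha{(R+1)b}\le\bar x_{i+1}-\bar x_i\le\sqrt{\frac\alpha{n-i}},
\]
and these gaps increase with $i$. By dominated convergence,
\begin{equation}\label{eq:testgaps}
\sum_iW(\bar x_{i+1}-\bar x_i)=-n\Lambda+o(n),
\end{equation}
and $\sum_{i<j}W_0(\bar x_j-\bar x_i)\le\sum_iG(\bar x_{i+1}-\bar x_i)=n\Gamma+o(n)$. Altogether, \eqref{eq:square} gives
\begin{equation}\label{eq:test}
\cH\le\Phi(\bar{\bm x})\le\Phi_0+n\Gamma+O(n/R)+o(n).
\end{equation}

\emph{Step 4: the minimizer.} Let $\bm x$ minimize $\Phi$. By \eqref{eq:square} and \eqref{eq:test}, $\|g_{\bm x}-g_0\|_2^2=O_R(n)=o(n^{3/2})$. So $g_{\bm x}(y\sqrt n)/\sqrt n$ and $g_0(y\sqrt n)/\sqrt n$ converge in $L^2$ to the same triangular probability density. Since $\E\xi\le1$, the empirical distribution of the $x_i/\sqrt n$ converges weakly to it as well. Thus $x_{\lfloor(1-\tau)n\rfloor}=b(1-\sqrt\tau)+o(\sqrt n)$ for $0<\tau<1$.

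Fix $0<\tau'<\tau<1$ and $d\ge1$. Between the indices $(1-\tau)n$ and $(1-\tau')n$, the average gap is at most $(1+o(1))\beta_{\tau'}$. As $W_0$ is convex and decreasing, the pairs $(i,i+d)$ in this range contribute at least $(\tau-\tau')nW_0(d\beta_{\tau'})-o(n)$ to the last sum in \eqref{eq:square}. Sum over $d\le d_0$ and over a partition of a compact subinterval of $(0,1)$. Then let $d_0$ grow, refine the partition and exhaust $(0,1)$. This gives
\[
\cH\ge\Phi_0+n\Gamma-o(n).
\]
With \eqref{eq:target} and \eqref{eq:test}, this proves the formula for $\cH$ up to $O(n/R)+o(n)$. It also shows that $\Phi(\bar{\bm x})\le\cH+O(n/R)$ for large $n$. So Lemma~\ref{lem:stable} and \eqref{eq:testgaps} give $\sum W(\delta_k)=-n\Lambda+O(n/\sqrt R)$. Let $R\to\infty$.
\end{proof}

\subsection{The bounds of O'Neill and Yip}

Let $r_n=c_n/(n+1)^{n-1}$, and note that $(n+2)^n\le\ee(n+1)^n$. The tabulated values \cite[A008608]{OEIS} give $r_8<1$, $r_n>1$ for $9\le n\le20$, and $r_{20}>\ee^{21}$. We have $c_{n+1}\ge(n+1)c_n$ by \cite[\S2.3]{LM}. So $r_{n+1}\ge r_n/\ee$, and $r_n>1$ for $20\le n\le34$.

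Concatenating flows, and using monotonicity, \eqref{eq:sandwich} and \eqref{eq:zeil}, we get $c_{n+6}\ge c_n\cdot140(n+1)^{15}/15!$. Hence
\[
\frac{r_{n+6}}{r_n}\ge\frac{140\,(n+1)^{15}}{15!\;\ee^6\,(n+6)^6}.
\]
The right side increases with $n$ and exceeds $2$ at $n=29$. So $r_n>1$ for all $n\ge9$.

The number of forests on $n$ vertices is at most $(n+1)^{n-1}$. For $n=1,\ldots,8$ it equals $1$, $2$, $7$, $38$, $291$, $2932$, $36961$, $561948$ \cite[A001858]{OEIS}, while $c_n$ equals $1$, $2$, $7$, $40$, $357$, $4820$, $96030$, $2766572$. This proves Yip's conjecture and completes the proof of Theorem~\ref{thm:tesler}. \qed

\section{Final remarks}\label{sec:final}

\subsection{Further terms for Tesler matrices}

Theorem~\ref{thm:tesler} gives an asymptotic formula for $c_n^{1/n}$, but not for $c_n$ itself. Lewis and Morales \cite{LewM} recently computed $c_{50}$, and $\log c_{50}\approx384.4$. The leading term alone gives $604.6$, and our three terms give $376.8$. The remainders at $n=10,20,50$ are about $2.0$, $3.8$ and $7.6$, which suggests a next term of order about $\sqrt n$.

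\subsection{The $t\cdot2\rho$ case}

Theorem~\ref{thm:dom} determines $\log K_n(t\cdot2\rho)$ up to $o(n)$, uniformly in $t\ge1$, in terms of a convex program in $n$ variables. We have not found a closed form for the value of that program.

\subsection{Optimal constants}

We made no attempt to optimize the constants $8$ and $137$ in Theorem~\ref{thm:det}. The example $A=I$ shows that they cannot be improved beyond $1$ and $\ee$. We do not know whether these are the true values.

\end{document}
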